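# The Candès–Tao recovery theorem from one random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Candès and Tao that ℓ₁ minimization recovers compressible signals at a near-optimal rate. It covers their axiomatic theorem and their Gaussian, binary and Fourier ensembles. We view the reconstruction error as the drift of a walk on $\mathbb Z^N$ and take a union bound over the possible endpoints. No dual certificate, singular value estimate, net on a sphere or chaining is used, and no restricted isometry property is proved for any ensemble. For Fourier measurements we use only that a random set meets every large set in a short list. This also lowers the original oversampling factor from $\log^6N$ to $\log^3N$.

## 1. The theorem

Let $N\ge2$. Logarithms are natural. Given a matrix $A$ with $N$ columns and $f\in\mathbb R^N$, let $f^\sharp$ denote any solution of

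$$\min_{g\in\mathbb R^N}\|g\|_1\quad\text{subject to}\quad Ag=Af.$$

For $0<p<1$, let $\mathcal F_p(R)$ consist of the vectors whose $n$th largest entry in absolute value is at most $Rn^{-1/p}$ for every $n$. Let $\mathcal F_1(R)$ be the ℓ₁ ball of radius $R$. Put $r=1/p-1/2$, $c_p=1/(1-p)$ for $p<1$, and $c_1=1$.

For real $d>0$, say that $A$ **recovers at level $d$** if

$$\|f-f^\sharp\|_2\le c_p\,R\,(d/16)^{-r}$$

for all $p\in(0,1]$, all $R>0$, all $f\in\mathcal F_p(R)$ and all minimizers $f^\sharp$.

Following [1], a random matrix with $K$ rows on average obeys the *uniform uncertainty principle* (UUP) with oversampling factor $\lambda$ if the following holds for some $\rho>0$. For every sufficiently small $\alpha>0$, with probability $1-O_\alpha(N^{-\rho/\alpha})$,

$$\frac K{2N}\|v\|_2^2\le\|Av\|_2^2\le\frac{3K}{2N}\|v\|_2^2\qquad\text{whenever }|\operatorname{supp}v|\le\alpha K/\lambda. \tag{1}$$

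**Theorem.**

**(a)** *Every matrix satisfying (1) recovers at level $\alpha K/(6\lambda)$.*

**(b)** *Let $1\le K\le N$ and $0<\alpha\le1$. Let $A$ be a $K\times N$ matrix with independent standard Gaussian entries, or independent uniform $\pm1$ entries, or uniformly random orthonormal rows. With probability at least $1-N^{-1/\alpha}$, it recovers at level $\alpha K/(768\log N)$. In the Gaussian and orthonormal cases, almost surely $f^\sharp$ is unique for every $f$.*

**(c)** *Let $0<K\le N$. Form $A$ by keeping each row of the $N\times N$ Fourier matrix independently with probability $K/N$. Put $L=\log(8N)$. With probability at least $1-e^{-L^2}$, $A$ recovers at level $K/(35L^3)$.*

These statements contain the recovery results of [1] at full strength.

- The main result, [1, Theorem 1.4], assumes UUP with factor $\lambda_1$ and an "exact reconstruction principle" (ERP) with factor $\lambda_2$. For each fixed $f$, it bounds the error by $C_{p,\alpha}R(K/\max(\lambda_1,\lambda_2))^{-r}$ with probability $1-O(N^{-\rho/\alpha})$. Part (a) gives this for all $f$ at once, without ERP.
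- Part (b) contains [1, Theorem 1.1], including uniqueness, and the bound for binary measurements.
- Part (c) contains the Fourier bound $O(R(K/\log^6N)^{-r})$. The probability has the required form because $e^{-L^2}\le e^{1/(4\alpha^2)}N^{-1/\alpha}$ for every $\alpha>0$.

## 2. Earlier proofs and what is new

**The deterministic part.** It is well known that ERP can be dropped. The standard argument sorts the error into blocks and applies (1) to each block [2, 3]. Kashin and Temlyakov [4] (see also [5]) showed that recovery depends only on comparing the ℓ₁ and ℓ₂ norms on $\ker A$. Lemma 1 below is that reduction. Oliveira [6] and Lecué and Mendelson [7] replaced the blocks by Maurey's empirical method, which is the walk used here.

**Gaussian and binary matrices.** The standard simple proof is that of Baraniuk, Davenport, DeVore and Wakin [8]. It combines two-sided concentration, a volumetric net on each coordinate sphere, an extension from the net to the sphere, and a union bound over supports. The block argument then follows. Lecué and Mendelson control the sparse vectors using VC theory and the bounded differences inequality. Other routes rest on Gordon's Gaussian comparison theorem. The kernel estimate itself goes back to Kashin and to Garnaev and Gluskin [9]. Makovoz's proof of it [10], which I cite from memory, already uses lattice points of the ℓ₁ ball, together with truncation and an extreme point argument.

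**Fourier matrices.** This is the hardest case in [1]. The factor $\log^6N$ was reduced by Rudelson and Vershynin [11] and others. Haviv and Regev [12] gave an elementary chaining proof of restricted isometry of order $s$ with $O(s\log^2s\log N)$ rows. They split $|\hat h|^2$ into layers defined by several Maurey approximations, prove concentration for each layer, and recombine the layers. Burstein, Iosevich and Krause [13] recently obtained $O(s\log(2s)\log(2eN/s))$ rows by entropic descent. Their bound is sharper than (c).

**What is new.** The contribution is the proof. It removes the main step of the standard proofs, namely estimating $\|Av\|_2$ on all sparse vectors.

1. *Maurey's argument needs a lower bound only at the finitely many endpoints of the walk.* Lemma 2 is a one-line form of the transfer lemma of [6, 7] under this weaker hypothesis. For (a) alone this is a streamlining of a known argument. For (b) it removes the spherical nets or VC theory altogether, leaving Markov's inequality and one union bound.
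2. *The Fourier case is a hitting-set statement.* We never estimate $\|Av\|_2$, and we apply no concentration inequality to the sample. Each level set of $|\hat h|$ is bounded on its own, so there are no layers to define or recombine. The bound for one level adapts the sampling proof of margin bounds for voting classifiers [14, 15]. The use of shorter samples for higher levels also appears in [12].

I know of no earlier proof of the theorem along these lines. Beyond basic inequalities and Parseval's identity, the only result quoted is Hoeffding's inequality, and it is needed only for (c): for independent $X_1,\dots,X_n\in[-1,1]$ and $u>0$,

$$\mathbb P\Big(\Big|\sum_i(X_i-\mathbb EX_i)\Big|>u\Big)\le2e^{-u^2/(2n)}.$$

## 3. Proof

### 3.1 Reduction to the kernel

Kernels are taken in $\mathbb R^N$. Call $\ker A$ **$d$-spread** if

$$\sqrt d\,\|h\|_2\le\|h\|_1\qquad\text{for all }h\in\ker A.$$

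This is automatic when $d\le1$.

**Lemma 1.** *If $\ker A$ is $d$-spread, then $A$ recovers at level $d$.*

*Proof.* Let $h=f^\sharp-f\in\ker A$ and $s=\lfloor d/16\rfloor$. Let $T$ index the $\min(s,N)$ largest entries of $|f|$, and put $\sigma=\|f_{T^c}\|_1$. By minimality,

$$\|f_T\|_1+\sigma\ \ge\ \|f+h\|_1\ \ge\ \|f_T\|_1-\|h_T\|_1+\|h_{T^c}\|_1-\sigma .$$

Hence, by Cauchy–Schwarz on $T$,

$$\sqrt d\,\|h\|_2\le\|h\|_1\le2\|h_T\|_1+2\sigma\le\tfrac12\sqrt d\,\|h\|_2+2\sigma,$$

so $\|h\|_2\le(d/16)^{-1/2}\sigma$. If $p=1$, then $\sigma\le R$. If $p<1$, comparison with an integral gives

$$\sigma\le R\sum_{n\ge s+1}n^{-1/p}\le c_pR(s+1)^{1-1/p}\le c_pR(d/16)^{1-1/p}.\qquad\square$$

### 3.2 The walk, and part (a)

Let $W_m\subset\mathbb Z^N$ be the set of sums of $m$ vectors from $\{\pm e_1,\dots,\pm e_N\}$, with repetition allowed. It has at most $(2N)^m$ elements, each with at most $m$ nonzero entries.

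Given $h$ with $\|h\|_1=1$, let $Y_1,Y_2,\dots$ be independent steps, each equal to $\operatorname{sgn}(h_j)e_j$ with probability $|h_j|$. Then

$$\mathbb EY_i=h,\qquad Z_m:=Y_1+\dots+Y_m\in W_m .$$

The law of the walk depends on $h$, but the set $W_m$ does not. We always run the walk after $A$ has been fixed.

**Lemma 2.** *Let $m\ge1$ and $a,b>0$. Suppose that $\|Az\|_2^2\ge a\|z\|_2^2$ for all $z\in W_m$, and that $\|Ae_j\|_2^2\le b$ for all $j$. Then $\ker A$ is $(am/b)$-spread.*

*Proof.* Let $h\in\ker A$ with $\|h\|_1=1$. The vectors $AY_i$ are independent with mean $Ah=0$, so

$$am^2\|h\|_2^2=a\|\mathbb EZ_m\|_2^2\le a\,\mathbb E\|Z_m\|_2^2\le\mathbb E\|AZ_m\|_2^2=\sum_{i=1}^m\mathbb E\|AY_i\|_2^2\le bm.\qquad\square$$

**Proof of (a).** Put $x=\alpha K/\lambda$. By Lemma 1, it suffices to show that $\ker A$ is $(x/6)$-spread. This is automatic if $x<1$. Otherwise (1) gives the hypotheses of Lemma 2 with $m=\lfloor x\rfloor\ge x/2$ and $b=3a$. $\square$

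This completes the proof of [1, Theorem 1.4].

### 3.3 Gaussian and binary measurements

**Proof of the error bound in (b).** The minimizers depend on $A$ only through its kernel. By rotation invariance, the kernel has the same law in the Gaussian and orthonormal cases. So assume the entries are Gaussian or $\pm1$.

Let $u$ be a fixed unit vector. The $K$ entries of $Au$ are independent copies of a variable $\xi$ with $\mathbb E\xi^2=1$ and $\mathbb E\xi^4\le3$. (The fourth moment is $3$ for Gaussians and $3-2\sum_j u_j^4$ for signs.) Since $e^{-t}\le1-t+t^2/2$ for $t\ge0$, we have $\mathbb Ee^{-\xi^2/3}\le5/6\le e^{-1/6}$. Markov's inequality gives

$$\mathbb P\big(\|Au\|_2^2<K/4\big)\le e^{K/12}e^{-K/6}=e^{-K/12}.$$

For signs, $\|Ae_j\|_2^2=K$. For Gaussians, $\mathbb Ee^{\xi^2/4}=\sqrt2$, so

$$\mathbb P\big(\|Ae_j\|_2^2>2K\big)\le(2/e)^{K/2}\le e^{-K/12}.$$

Take a union bound over the nonzero points of $W_m$ and the $N$ columns. Lemma 2, with $a=K/4$ and $b=2K$, gives

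$$\mathbb P\big(\ker A\text{ is not }(m/8)\text{-spread}\big)\le(|W_m|+N)\,e^{-K/12}. \tag{2}$$

Put $x=\alpha K/(48\log N)$. By Lemma 1, we need $\ker A$ to be $(x/16)$-spread, which is automatic if $x<1$. Otherwise take $m=\lfloor x\rfloor\ge x/2$. Since $(2N)^m+N\le N^{3m}$, the right side of (2) is at most $N^{3m-4m/\alpha}\le N^{-1/\alpha}$. $\square$

### 3.4 Fourier measurements

**Proof of (c).** Write $\hat v(k)=\sum_jv_je^{-2\pi ijk/N}$ for $k\in\mathbb Z_N$, and $\mu(S)=|S|/N$ for $S\subset\mathbb Z_N$. Let $\Omega$ be the set of sampled frequencies, so that $\ker A=\{h:\hat h=0\text{ on }\Omega\}$.

For integers $n\ge L$ and points $z\in W_n$, define the deterministic sets

$$S(n,z)=\{k:\ |\hat z(k)|>2\sqrt{nL}\}.$$

The sample $\Omega$ misses a given set $S$ with probability $(1-K/N)^{|S|}\le e^{-K\mu(S)}$. Therefore, outside an event of probability at most

$$\sum_{n\ge L}(2N)^ne^{-2nL}=\sum_{n\ge L}4^{-n}e^{-nL}\le e^{-L^2},$$

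the following holds for all $n\ge L$ and $z\in W_n$:

$$S(n,z)\cap\Omega=\emptyset\quad\Longrightarrow\quad\mu(S(n,z))\le 2nL/K. \tag{3}$$

Fix such an $\Omega$, and let $h\in\ker A$ with $\|h\|_1=1$. Given $0<t\le1$, run the walk with drift $h$ for $n=\lceil16L/t\rceil\le17L/t$ steps.

For each $k$, $\hat Z_n(k)$ is a sum of $n$ independent variables of modulus $1$ and mean $\hat h(k)$. Apply Hoeffding's inequality with $u=\sqrt{2nL}$ to the real and imaginary parts. This gives

$$\mathbb P\big(|\hat Z_n(k)-n\hat h(k)|>2\sqrt{nL}\big)\le4e^{-L}=\frac1{2N}.$$

So some $z\in W_n$ satisfies

$$|\hat z(k)-n\hat h(k)|\le2\sqrt{nL}\qquad\text{for every }k.$$

The set $S(n,z)$ misses $\Omega$, because $\hat h$ vanishes on $\Omega$. It contains every $k$ with $|\hat h(k)|^2>t$, because there $|n\hat h(k)|>n\sqrt t\ge4\sqrt{nL}$. By (3),

$$\mu\{|\hat h|^2>t\}\le\frac{2nL}K\le\frac{34L^2}{Kt}.$$

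Since $|\hat h|\le1$ and $K\le N$, Parseval's identity gives

$$\|h\|_2^2=\int_0^1\mu\{|\hat h|^2>t\}\,dt\le\frac1N+\frac{34L^2}K\int_{1/N}^1\frac{dt}t\le\frac{35L^3}K .$$

Thus $\ker A$ is $K/(35L^3)$-spread, and Lemma 1 applies. $\square$

### 3.5 Uniqueness in (b)

As before, we may assume that $A$ is Gaussian. Write $A_S$ for the submatrix with columns in $S$. Almost surely, for all sets $S$:

1. If $|S|\le K$, then $A_S$ is injective.
2. If $|S|>K$, then no vector of $\{\pm1\}^S$ lies in the row space of $A_S$.

Both follow because a Gaussian vector almost surely avoids any fixed proper subspace. For the second, a fixed sign vector and $K$ independent Gaussian vectors in dimension at least $K+1$ are almost surely linearly independent.

Suppose $g\ne g'$ are both minimizers for some $f$. Then so is $y=(g+g')/2$, and equality in the triangle inequality forces $|y_j|=(|g_j|+|g'_j|)/2$ for all $j$. Hence the nonzero kernel vector $g-g'$ is supported in $S=\operatorname{supp}y$. By the first property, $|S|>K$.

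For any $w\in\ker A$ supported in $S$, and small $t$ of either sign,

$$\|y+tw\|_1=\|y\|_1+t\langle\operatorname{sgn}y,w\rangle.$$

By minimality, $\operatorname{sgn}y_S$ is orthogonal to $\ker A_S$. It therefore lies in the row space of $A_S$, contradicting the second property. $\square$

The proof of the theorem is complete.

## 4. Complements

**The optimal logarithm.** The order of the steps does not affect the endpoint, so $|W_m|\le\binom{2N+m-1}{m}\le(3eN/m)^m$ for $1\le m\le N$. Take $m=\lfloor cK/\log(eN/K)\rfloor$ with $c$ a small absolute constant. If $m\ge1$, both $\log|W_m|$ and $\log N$ are at most

$$m\log(3eN/m)\le cK\big(2+\log(3/c)\big)\le K/24.$$

The case $m=0$ is again automatic. By (2), the matrices in (b) recover at level $cK/(16\log(eN/K))$ with probability at least $1-2e^{-K/24}$. This also reproves the sharp upper bound of Garnaev and Gluskin [9].

**Other bases.** Replace the Fourier matrix by any unitary $U$ with entries of modulus at most $M/\sqrt N$. Run §3.4 with $\hat v=\sqrt N\,Uv/M$. Only Parseval's identity changes, by a factor $M^2$, and the level becomes $K/(35M^2L^3)$.

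**Complex signals.** The error bounds hold over $\mathbb C^N$ with each level halved. Lemma 1 is unchanged. In (b), apply the kernel inequality to the real and imaginary parts. In (c), and in (a) with (1) assumed for complex vectors, use the $4N$ steps $\pm e_j,\pm ie_j$. Normalize $h$ by $\|\operatorname{Re}h\|_1+\|\operatorname{Im}h\|_1$, which is at most $\sqrt2\|h\|_1$. The factor $4^{-n}$ in §3.4 becomes $2^{-n}$, which still suffices.
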